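\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\op}{\operatorname}
\newcommand{\PO}{\op{PO}}
\newcommand{\OO}{\op{O}}
\newcommand{\vcd}{\op{vcd}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Closing up convex cocompact groups]
{$\HH^{p,q}$-convex cocompact groups close up in dimension $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex cocompact group of isometries of the pseudo-hyperbolic space $\HH^{p,q}$ has virtual cohomological dimension at most $p$. We prove that every such group is virtually contained, as a retract, in an $\HH^{p,q'}$-convex cocompact group of dimension exactly $p$. Only timelike directions are added: the number $p$ does not change. When the given group has dimension less than $p$, the larger group can be deformed while the given one stays fixed.

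As an application we confirm an expectation of Beyrer and Kassel. For every $p\geq5$ there is a hyperbolic group of dimension $p$ with non-rigid $\HH^{p,q}$-convex cocompact representations, none of whose finite index subgroups is convex cocompact in $\HH^{p,q'}$ for $q'<2\lfloor (p-1)/4\rfloor$. In particular these higher higher Teichm\"uller spaces do not come from hyperbolic or anti-de Sitter geometry, even virtually.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\HH^{p,q}$ be the space of negative lines in $\RR^{p,q+1}$. It is the real hyperbolic space for $q=0$ and the anti-de Sitter space for $q=1$. Following the anti-de Sitter theory of Barbot and M\'erigot \cite{BM}, Danciger, Gu\'eritaud and Kassel \cite{DGK1,DGK2} defined the \emph{$\HH^{p,q}$-convex cocompact} subgroups of $\PO(p,q+1)$. These groups are Gromov hyperbolic, and their virtual cohomological dimension $\vcd$ is at most $p$.

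The groups with $\vcd=p$ play the role of uniform lattices. They are virtually fundamental groups of closed spacelike $p$-manifolds \cite{SST}, and their convex cocompact representations fill whole connected components of the space of representations. This last fact is due to Barbot \cite{Bar} for $q=1$ and to Beyrer and Kassel \cite{BK} in general. When such a component is not a single conjugacy class, it is called a \emph{higher higher Teichm\"uller space} (see \cite[\S14]{Wie}).

Groups with $\vcd<p$ are much easier to produce, and it is natural to ask which of them occur inside a group with $\vcd=p$. Our main result is that all of them do, up to finite index, if one allows more timelike directions. We regard a convex cocompact group as a subgroup of $\OO(p,q+1)$ through its canonical lift (Sect.~\ref{s:cc}).

\begin{theo}\label{thm:main}
Let $p\geq2$ and $q\geq0$, and let $\Gamma_0$ be an infinite $\HH^{p,q}$-convex cocompact group with $\vcd(\Gamma_0)<p$. There are a finite index subgroup $\Gamma_1\subset\Gamma_0$, an integer $q'>q$, and a closed aspherical $p$-manifold with fundamental group $\Gamma$, such that:
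\begin{enumerate}
\item $\Gamma$ is Gromov hyperbolic and contains $\Gamma_1$ as a retract;
\item there is a continuous path of $\HH^{p,q'}$-convex cocompact representations $\rho_\delta:\Gamma\to\PO(p,q'+1)$, all of which restrict on $\Gamma_1$ to the standard inclusion $\OO(p,q+1)\subset\OO(p,q'+1)$;
\item the representations $\rho_\delta$ are pairwise non-conjugate.
\end{enumerate}
\end{theo}

The point of the statement is that $p$ is the same before and after. For instance, every convex cocompact subgroup of $\PO(p,1)$ lies virtually in a convex cocompact group whose boundary is a $(p-1)$-sphere. Since a retract is quasiconvex, and a quasiconvex subgroup of a convex cocompact group is convex cocompact, we obtain a characterization.

\begin{cor}
Fix $p\geq2$. Up to finite index, the infinite groups which are $\HH^{p,q}$-convex cocompact for some $q$ are exactly the infinite quasiconvex subgroups of those which have dimension $p$.
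\end{cor}

The examples of dimension $p$ discussed in \cite{BK} are the real hyperbolic lattices, some Coxeter groups of Lee and Marquis \cite{LM}, and the Gromov--Thurston manifold groups of Monclair, Schlenker and Tholozan \cite{MST}. All of these are already convex cocompact for $q=0$ or $q=1$. Beyrer and Kassel mention one further Coxeter group, found by Lee and Marquis with $p=4$, which needs $q\geq2$ but is rigid. They expect that non-rigid examples exist \cite[\S1.2]{BK}. Theorem~\ref{thm:main} provides such examples, and shows that the required value of $q$ can be arbitrarily large.

\begin{theo}\label{thm:BK}
For every $p\geq5$ there are an integer $q$ and a Gromov hyperbolic group $\Gamma$ with $\vcd(\Gamma)=p$ such that:
\begin{enumerate}
\item $\op{Hom}(\Gamma,\PO(p,q+1))$ has a connected component which consists of $\HH^{p,q}$-convex cocompact representations and contains a path of pairwise non-conjugate ones;
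\item no finite index subgroup of $\Gamma$ has an $\HH^{p,q'}$-convex cocompact representation with $q'<2\lfloor (p-1)/4\rfloor$.
\end{enumerate}
\end{theo}

We do not treat the case $p=4$ of Theorem~\ref{thm:BK}, and we have no bound on $q'$ in Theorem~\ref{thm:main}.

At the level of topology, closing up an aspherical manifold with boundary is classical. It is done by the reflection trick of Davis \cite{Dav}, or by relative hyperbolization \cite{DJW,Bel} with the pieces of Charney and Davis \cite{CD}. These constructions do not come with a linear representation. Lafont and Ruffoni \cite{LR} proved that strictly hyperbolized groups are virtually special, hence linear, but this gives no control of the signature. Our manifold is a relative strict hyperbolization, and our task is to realize it as a spacelike submanifold. As in \cite{MST}, most of it will consist of totally geodesic hyperbolic pieces, pleated along their faces.

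The difficulty is that these pieces have right angles. To attach them to a manifold $N$ with fundamental group $\Gamma_1$, we need a triangulation of $\partial N$ and spacelike vectors at its vertices which are \emph{orthonormal} on every simplex. With $p$ fixed, these conditions are heavily overdetermined. But adding timelike coordinates subtracts a positive semidefinite matrix from the Gram matrix. Suppose that the inner products on the simplices can be completed to a positive \emph{definite} matrix $B$. Subtracting $B-\delta I$ then leaves exactly $\delta I$ on each simplex. In Sect.~\ref{s:fold} we show that such a completion always exists after a suitable subdivision. The parameter $\delta$ is the one in Theorem~\ref{thm:main}.

Sect.~\ref{s:core} constructs $N$, and Sect.~\ref{s:closed} the closed manifold. Convex cocompactness is not checked dynamically. It follows from the hyperbolicity of $\Gamma$ by a theorem of \cite{BK}, which extends to all $q$ a theorem of \cite{Bar}.

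\section{Preliminaries}

\subsection{Spacelike graphs}
Let $V$ be a vector space with a symmetric bilinear form $\sca\cdot\cdot$ of signature $(p,q+1)$. We put $Q(x)=\sca xx$ and $\wh\HH(V)=\{Q=-1\}$, so that $\HH^{p,q}=\wh\HH(V)/\pm1$. A \emph{splitting} is an orthogonal decomposition $V=V^+\oplus V^-$ into a positive and a negative definite subspace. We then write $\sca xy=x_+\cdot y_+-x_-\cdot y_-$. Each splitting defines a projection $\pi:\wh\HH(V)\to\HH^p$, namely $\pi(x)=(x_+,|x_-|)$, and
\begin{equation}\label{eq:proj}
\cosh d(\pi(x),\pi(y))=|x_-||y_-|-x_+\cdot y_+\geq-\sca xy .
\end{equation}
If $\pi(x)=\pi(y)$, equality holds only for $x=y$.

A \emph{spacelike graph} is a closed subset of $\wh\HH(V)$ which $\pi$ maps homeomorphically onto $\HH^p$, and in which $\sca xy<-1$ for all $x\neq y$. It embeds in $\HH^{p,q}$.

\begin{theo}[\cite{Bar} for $q=1$; {\cite[\S1.2 and \S1.4]{BK}}]\label{thm:cited}
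Let $p\geq2$, $q\geq1$, and let $\Gamma$ be a Gromov hyperbolic group.
\begin{enumerate}
\item If $\Gamma\subset\PO(p,q+1)$ acts properly discontinuously and cocompactly on a spacelike graph, then it is $\HH^{p,q}$-convex cocompact.
\item If $\vcd(\Gamma)=p$, its $\HH^{p,q}$-convex cocompact representations form a union of connected components of $\op{Hom}(\Gamma,\PO(p,q+1))$.
\end{enumerate}
\end{theo}

Our flat bundles carry parallel bilinear forms. Values of a section at nearby points are always compared in a local flat trivialization. We will recognize spacelike graphs by the following local criterion.

\begin{prop}\label{pro:graph}
Let $M$ be a closed connected topological $p$-manifold and $\cE$ a flat bundle over $M$ with fiber $V$. Let $s$ be a continuous section with $Q(s)=-1$. Assume that every point has a neighborhood in which $\sca{s(x)}{s(y)}<-1$ for $x\neq y$. Then the developing map $D:\wt M\to\wh\HH(V)$ of $s$ is a homeomorphism onto a spacelike graph. In particular $M$ is aspherical, and the holonomy is faithful and discrete.
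\end{prop}

\begin{proof}
Give $\wt M$ a proper invariant metric. By compactness there are $\epsilon,\eta>0$ such that the hypothesis holds on every closed $\epsilon$-ball, and $-\sca{D(x)}{D(y)}\geq\cosh\eta$ whenever $d(x,y)=\epsilon$.

Fix any splitting and put $\varphi=\pi\circ D$. By \eqref{eq:proj}, $\varphi$ is injective on closed $\epsilon$-balls, hence open by invariance of domain. By \eqref{eq:proj} again, the image of the $\epsilon$-ball at $x$ contains the open $\eta$-ball at $\varphi(x)$. So $\varphi$ has a section through $x$ over this $\eta$-ball. It follows that balls of radius $\eta/2$ are evenly covered, and $\varphi$ is a homeomorphism.

Two points of $\wh\HH(V)$ with $|\sca xy|<1$ span a negative plane, so they have the same projection for some splitting. Hence they do not both lie in the image of $D$. By connectedness, $\sca xy\leq-1$ on the image.

Suppose that equality holds for two distinct points $x,y$ of the image. Any point $z$ of the segment $[x,y]$ lies in $\wh\HH(V)$. The point $z'$ of the image with $\pi(z')=\pi(z)$ satisfies $\sca z{z'}\leq-1$, so $z'=z$. The image thus contains a lightlike segment, which contradicts the hypothesis.
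\end{proof}

\subsection{Convex cocompact groups}\label{s:cc}
An infinite discrete subgroup $\Gamma_0$ of $\PO(p,q+1)$ is $\HH^{p,q}$-convex cocompact if and only if it is projective Anosov with negative limit set \cite{DGK1}, \cite[Theorem 1.24]{DGK2}. The second condition means that the limit set lifts to a cone $\Lambda_0$ of nonzero null vectors, with $\sca\xi\eta<0$ whenever $\xi,\eta$ are not proportional. We lift $\Gamma_0$ to the subgroup of $\OO(V)$ preserving $\Lambda_0$.

Fix an auxiliary norm on $V$. We use two standard properties of projective Anosov groups (see \cite{BCLS,DGK2}).
\begin{itemize}
\item[(A)] Every sequence of distinct elements $\gamma_n$ has a subsequence along which $\gamma_n/\|\gamma_n\|$ converges to a map $x\mapsto-\sca x{\eta_-}\eta_+$, with $\eta_\pm\in\Lambda_0$.
\item[(B)] $\Gamma_0$ acts cocompactly on $\{(\xi,\eta)\in\Lambda_0^2:\sca\xi\eta=-1\}$.
\end{itemize}
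Let $\Omega$ be the open convex cone of vectors $x$ such that $\sca x\eta<0$ for all $\eta\in\Lambda_0$. By (A), $\Gamma_0$ acts properly on the set of rays of $\Omega$. Also by (A), for every compact $F\subset\Omega$ there is $c>0$ such that, for all but finitely many $\gamma$,
\begin{equation}\label{eq:far}
-\sca x{\gamma y}\geq c\|\gamma\|\qquad(x,y\in F).
\end{equation}

\subsection{Maximal submanifolds}
We need the solution of the asymptotic Plateau problem. It is trivial for $q=0$.

\begin{theo}[\cite{SST}]\label{thm:SST}
Let $\Lambda$ be the cone over the graph of a $1$-Lipschitz map from the unit sphere of $V^+$ to that of $V^-$, whose image contains no antipodal points. Then $\Lambda$ is the ideal boundary of a unique complete maximal spacelike $p$-submanifold of $\wh\HH(V)$, which is a spacelike graph. An $\HH^{p,q}$-convex cocompact group with $\vcd=p$ acts properly and cocompactly on such a submanifold.
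\end{theo}

\section{A spacelike core with conical ends}\label{s:core}

From now on $\Gamma_0$ is as in Theorem~\ref{thm:main}.

\subsection{Extension of the limit set}
We begin with an equivariant form of the Kirszbraun extension theorem. For maps between hyperbolic spaces, compare \cite{GK}.

\begin{prop}\label{pro:sphere}
There are a torsion-free finite index subgroup $\Gamma_1\subset\Gamma_0$ and a $\Gamma_1$-invariant smooth spacelike graph $S\subset\Omega$ with the following properties. The ideal boundary $\Lambda$ of $S$ contains $\Lambda_0$, the difference $\Lambda\setminus\Lambda_0$ lies in $\Omega$, and the set of rays through $S\cup(\Lambda\setminus\Lambda_0)$ is compact modulo $\Gamma_1$.
\end{prop}

\begin{proof}
By (B), the vectors $\xi+\eta$ with $\xi,\eta\in\Lambda_0$ and $\sca\xi\eta=-1$ are the translates of a compact set $D_0\subset\Omega$ of such vectors. Fix $o\in D_0$. We have $\sca d{\gamma d'}<0$ for all $d,d'\in D_0$ and $\gamma\in\Gamma_0$. By \eqref{eq:far}, the same holds on a small compact neighborhood $D_1\subset\Omega$ of $D_0$. Put
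$$\cK=\{y\in V:\sca y{\gamma d}\leq0\text{ for all }\gamma\in\Gamma_0,\ d\in D_1\}.$$
This closed invariant cone contains $\Lambda_0$, and its elements pair nonpositively with $\Lambda_0$. Since $D_1$ is a neighborhood of $D_0$,
\begin{equation}\label{eq:norm}
\|\gamma^{-1}y\|\leq C|\sca y{\gamma d}|\qquad(y\in\cK,\ d\in D_0,\ \gamma\in\Gamma_0).
\end{equation}

\emph{Claim 1: every nonzero $y\in\cK$ lies in $\Omega$ or in $\Lambda_0$.}

Suppose that $\sca y\eta=0$ with $\eta\in\Lambda_0$. Choose $\eta'\in\Lambda_0$ with $\sca\eta{\eta'}=-1$, and write $e^t\eta+e^{-t}\eta'=\gamma_td_t$ with $d_t\in D_0$. As $t\to+\infty$, we have $\|\gamma_t\|=O(e^t)$ by \eqref{eq:far}. By \eqref{eq:norm}, both $\gamma_t^{-1}y$ and $\gamma_t^{-1}\eta$ are $O(e^{-t})$. So $y$ and $\eta$ are images of bounded vectors under $\gamma_t/\|\gamma_t\|$. By (A) they are proportional, and the factor is positive because $\sca yo<0$.

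\emph{Claim 2: the rays of $\cK\cap\Omega$ form a compact set modulo $\Gamma_0$.}

Let $F$ be the set of $y\in\cK$ such that $-\sca y{\gamma o}\geq-\sca yo=1$ for all $\gamma$. It is compact by \eqref{eq:norm}. We have just seen that $\gamma_t^{-1}\eta\to0$ for $\eta\in\Lambda_0$, so $F$ misses $\Lambda_0$. Hence $F\subset\Omega$. For $y\in\cK\cap\Omega$, the function $\gamma\mapsto-\sca y{\gamma o}$ attains its minimum by \eqref{eq:far}. Thus $\cK\cap\Omega=\RR_{>0}\Gamma_0F$.

By \eqref{eq:far} and residual finiteness, there is a torsion-free normal subgroup $\Gamma_1$ of finite index such that $\sca y{\gamma y}<0$ for all $y\in F$ and $\gamma\in\Gamma_1\setminus\{1\}$. By normality, this holds for all $y\in\cK\cap\Omega$.

Consider the $\Gamma_1$-invariant cones of nonzero null vectors of $\cK$ which contain $\Lambda_0$ and on which $\sca\cdot\cdot$ is nonpositive. Let $\Lambda$ be a maximal one. Choose a splitting with $o\in V^-$.

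\emph{Claim 3: every unit vector $e\in V^+$ is the projection of an element of $\Lambda$.}

The form is nonpositive on the convex cone $\mathcal C$ generated by $\Lambda\cup\Gamma_0D_1$. In particular $|y_+|\leq|y_-|$ on $\mathcal C$. So for each $y\in\mathcal C$ there is $f$ in the closed unit ball of $V^-$ with $\sca{e+f}y\leq0$. By the minimax theorem, a single $f$ works for all $y\in\mathcal C$.

As $Q(e+f)\geq0$, the vector $\xi=e+f+to$ is null for some $t\geq0$. It still pairs nonpositively with $\mathcal C$, so it lies in $\cK$. If $\xi\notin\Lambda_0$, then $\xi\in\Omega$ by Claim 1. By the choice of $\Gamma_1$, the cone $\Lambda\cup\RR_{>0}\Gamma_1\xi$ then belongs to our family. In both cases $\xi\in\Lambda$.

Nonpositivity now says that $\Lambda$ is the cone over the graph of a $1$-Lipschitz map between the unit spheres. Its image lies in the open hemisphere centered at $o$, by \eqref{eq:norm}. Let $S$ be given by Theorem~\ref{thm:SST}. It is $\Gamma_1$-invariant by uniqueness.

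For $d$ in the interior of $D_1$, the function $f=\sca\cdot{\gamma d}$ is negative near infinity on $S$ and satisfies $\Delta f=pf$. By the maximum principle $f\leq0$, so $S\subset\cK$. The proposition follows from Claims 1 and 2.
\end{proof}

\subsection{Conical ends}
Let $N$ be a compact smooth manifold with boundary $\Sigma$. We put $\wh N=N\cup(\Sigma\times[1,\infty))$, with a Riemannian metric $g$ on $N$ and the metric $d\mu^2+\mu^2g|_\Sigma$ on $\Sigma\times[1,\infty)$.

\begin{defi}
A section $a$ of a flat bundle over $\wh N$ is \emph{uniformly spacelike} if there is $c>0$ such that every point has a neighborhood in which $Q(a(z)-a(z'))\geq c\,d(z,z')^2$.
\end{defi}

\begin{prop}\label{pro:core}
There are a compact connected smooth $p$-manifold $N$ with boundary $\Sigma\neq\emptyset$, a smooth triangulation of $N$, and a surjection $\pi_1(N)\to\Gamma_1$, with the following property. The associated flat bundle $E$ over $\wh N$ has a uniformly spacelike section $a$, with values in $\Omega$, which is affine on the simplices of $N$ and satisfies $a(x,\mu)=\mu a(x)$ on $\Sigma\times[1,\infty)$.
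\end{prop}

\begin{proof}
We first construct a convex function. Let $y\in\Lambda\setminus\Lambda_0$. For small $t>0$, every vector $u$ close to $y-to$ lies in $\Omega$ and satisfies $\sca yu>0$. By cocompactness there is therefore a finite set $U\subset\Omega$ such that, for every $y\in\Lambda\setminus\Lambda_0$, the vectors $u\in\Gamma_1U$ with $\sca yu>0$ span $V$. Define on $\Omega$
$$h(x)=\sum_{\gamma\in\Gamma_1}\ \sum_{u\in U}\frac{\max(\sca x{\gamma u},0)^4}{\sca x{\gamma o}^2}.$$
The sum is locally finite by \eqref{eq:far}. The function $h$ is $\Gamma_1$-invariant, of class $C^3$, convex, and homogeneous of degree two. Its Hessian is positive definite along $\Lambda\setminus\Lambda_0$. Its gradient $\nabla h$ with respect to $\sca\cdot\cdot$ is a nonnegative combination of the vectors $\gamma u$ and $\gamma o$. So $\psi(x)=x+\epsilon\nabla h(x)$ maps $\Omega$ to $\Omega$.

Choose a smooth positive $\Gamma_1$-invariant function $\nu$ on $\Omega$, homogeneous of degree one. Choose also a continuous equivariant family of norms on $V$ indexed by the rays of $\Omega$. We work in a cocompact neighborhood of the rays through $S\cup(\Lambda\setminus\Lambda_0)$. In these norms, $Q$, $d\nu$ and the Hessian of $h$ are bounded there.

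For nearby points $z,z'$, put $w=z-z'$ and $w'=\nabla h(z)-\nabla h(z')$. Then $\sca w{w'}$ is the mean value of $\op{Hess}h(w,w)$ on $[z,z']$. The Hessian is bounded and positive semidefinite, so $|Q(w')|\leq C\sca w{w'}$. Taking $\epsilon=1/C$, we get
\begin{equation}\label{eq:psi}
Q(\psi(z)-\psi(z'))\geq Q(w)+\epsilon\sca w{w'}\geq Q(w).
\end{equation}

The function $-Q/\nu^2$ equals $\nu^{-2}$ on $S$ and vanishes on $\Lambda\setminus\Lambda_0$. Hence $\nu$ is proper on $S/\Gamma_1$, and its large values are taken near $\Lambda\setminus\Lambda_0$. So there is $\kappa>0$ such that $\sca w{w'}\geq\kappa\|w\|^2$ near the rays through the points of $S$ where $\nu$ is large.

Let $R$ be a large regular value of $\nu|_S$. Let $N$ be a component of $\{\nu\leq R\}\subset S/\Gamma_1$ carrying the fundamental group. Its boundary is nonempty because $\vcd(\Gamma_1)<p$. Map $\wh N$ to $\Omega/\Gamma_1$ by sending $(x,\mu)$ to $\mu x$. This map is locally bi-Lipschitz, with uniform constants.

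Consider two nearby points $z=\mu x$ and $z'=\mu'x'$ of the image, where $\mu=1$ on $N$. Then $\mu=\max(1,\nu(z)/R)$, and
$$Q(w)=\mu\mu'\,Q(x-x')-(\mu-\mu')^2\geq-C'R^{-2}\|w\|^2 .$$
Near $\Sigma\times[1,\infty)$, inequality \eqref{eq:psi} gives the lower bound $(\epsilon\kappa-C'R^{-2})\|w\|^2$, which is positive for large $R$. In the interior of $N$ we have $Q(w)\geq c\|w\|^2$, because $S$ is spacelike and $N$ is compact. Thus $\psi$ defines a uniformly spacelike section over $\wh N$. It is homogeneous on the end and of class $C^2$ on $N$.

Finally, choose a fine triangulation of $N$ for which the piecewise affine interpolation $a$ of this section is $C^1$-close to it \cite[Theorem 9.6]{Mun}. Extend $a$ homogeneously. The difference of the two sections has a small Lipschitz constant on $\wh N$, so $a$ is uniformly spacelike. It takes values in $\Omega$ by convexity.
\end{proof}

\section{Making the angles right}\label{s:fold}

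\subsection{Positive definite completions}
Let $K$ be a finite pure simplicial complex, with barycentric coordinates $x_v$. A \emph{coloring} of $K$ gives different colors to adjacent vertices. Recall that $K$ is \emph{flag} if pairwise adjacent vertices span a simplex.

\begin{defi}
A function $\Phi$ on $|K|$ is \emph{definite on $K$} if $\Phi=\sum_{v,w}B(v,w)x_vx_w$ for some positive definite symmetric matrix $B$.
\end{defi}

The function $\Phi$ determines $B(v,w)$ when $v$ and $w$ are equal or adjacent. The other entries are free. An \emph{edge subdivision} is the stellar subdivision at an interior point of an edge.

\begin{lemma}\label{lem:edge}
Let $K'$ be an edge subdivision of $K$. If $K$ is flag, so is $K'$. If $\Phi$ is definite on $K$, it is definite on $K'$.
\end{lemma}

\begin{proof}
Let $m=\lambda v+\lambda'w$ be the new vertex. A clique of $K'$ does not contain both $v$ and $w$. If it contains $m$, then replacing $m$ by $v$ and $w$ gives a clique of $K$. The first assertion follows.

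In the coordinates $y$ of $K'$ we have $x_v=y_v+\lambda y_m$ and $x_w=y_w+\lambda'y_m$, the other coordinates being unchanged. So $B$ becomes a positive semidefinite form in $y$. Its kernel is spanned by the vector with $(y_v,y_w,y_m)=(-\lambda,-\lambda',1)$ and no other nonzero coordinate. The form $y_vy_w$ is positive on this vector, and it vanishes on $|K'|$. Adding a small positive multiple of it gives a positive definite form.
\end{proof}

We must also keep a coloring. To \emph{trisect} an edge $vw$ is to replace it, by two edge subdivisions, with a path $v,m,m',w$. We give $m$ the color of $w$ and $m'$ the color of $v$. This is again a coloring. Such moves are familiar for balanced complexes \cite{IKN}. The next lemma is a colored version of a classical way to refine a fan (cf.\ \cite{DCP}).

\begin{lemma}\label{lem:cut}
Let $K$ be colored by $1,\dots,p$, and let $\ell$ be affine on each simplex. After finitely many trisections, $\ell$ does not change sign on any simplex.
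\end{lemma}

\begin{proof}
Call an edge $vw$ \emph{bad of color $i$} if $\ell(v)>0>\ell(w)$ and $v$ has color $i$. Trisect a bad edge of the smallest possible color $i$, with $\ell(m)=0$. The only new bad edges are the edges $zm'$, where $z$ is in the link of $vw$ and $\ell(z)>0$. For such $z$, the edge $zw$ was bad and $z$ is adjacent to $v$. So the color of $z$ is larger than $i$. The numbers of bad edges of colors $1,\dots,p$ therefore decrease lexicographically.
\end{proof}

We use the folding theorem of Zalgaller \cite{Zal}, extended to all dimensions by Krat \cite{Kra} (see also \cite{PY}): \emph{a compact Euclidean polyhedral space has a map to a Euclidean space which is isometric on each simplex of some subdivision.}

\begin{prop}\label{pro:definite}
Let $K$ be flag and colored by $1,\dots,p$. Let $\Phi$ be a function on $|K|$ which is, on each simplex, a positive definite quadratic form in the barycentric coordinates. Then $\Phi$ is definite on some subdivision $L$ of $K$ which is flag and colored by $1,\dots,p$.
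\end{prop}

\begin{proof}
For small $\epsilon>0$, the function $\Phi-\epsilon\sum x_v^2$ is still positive definite on each simplex. It defines a Euclidean polyhedral metric on the cone over $K$. Apply the folding theorem to this cone, and send the apex to the origin. Near the apex the map is homogeneous. Extending it homogeneously and taking its coordinates, we obtain
$$\Phi=\epsilon\sum_vx_v^2+\sum_jf_j^2,$$
where the $f_j$ are affine on the simplices of some subdivision $K^*$.

Consider a codimension one simplex of $K^*$ meeting the interior of a top simplex $\sigma$ of $K$. Choose a function $\ell$, affine on the simplices of $K$, whose zero set in $\sigma$ is the hyperplane spanned by that simplex. Apply Lemma~\ref{lem:cut} to all these functions in turn, and call the result $L$.

Every top simplex of $L$ lies in a top simplex of $K^*$. So the $f_j$ are linear combinations of the barycentric coordinates of $L$. By Lemma~\ref{lem:edge}, $L$ is flag and $\sum x_v^2$ is definite on $L$. Hence so is $\Phi$.
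\end{proof}

\subsection{Orthonormal vertices}
We return to Proposition~\ref{pro:core}. Let $K$ be the barycentric subdivision of the triangulation of $\Sigma$. It is flag, and dimension gives it a coloring by $1,\dots,p$. Since $a$ is uniformly spacelike on the end, $\Phi=Q(a)$ is positive definite on each simplex. Let $L$ and $B$ be given by Proposition~\ref{pro:definite}, let $r$ be the number of vertices of $L$, and put $a_v=a(v)$.

Let $\delta$ be positive and smaller than the least eigenvalue of $B$. Choose vectors $b_v$ in the negative definite space $\RR^{0,r}$, depending continuously on $\delta$, whose Gram matrix is $-(B-\delta I)$. In the flat bundle $E'=E\oplus\RR^{0,r}$ we put
$$u_v=\delta^{-1/2}(a_v+b_v).$$

\begin{prop}\label{pro:ortho}
The vectors $u_v$ at the vertices of any simplex of $L$ are orthonormal. If $v\neq w$ lie in the closed star of a vertex $t$, then $\sca{u_v}{u_w}\leq0$.
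\end{prop}

\begin{proof}
The first assertion holds because $B(v,w)=\sca{a_v}{a_w}$ for equal or adjacent vertices.

For the second, trivialize $E$ over the star of $t$. Let $C_t\cong\RR^p$ be the tangent cone, along the ray through $t$, of the cone over $L$. It consists of the sums $\sum x_vv$ supported on a simplex containing $t$, with $x_t\in\RR$ and $x_v\geq0$ for $v\neq t$.

The map $x\mapsto(\sum x_va_v)_+\in V^+$ is injective near $2t$, since $a$ is uniformly spacelike. It is homogeneous and compatible with translations along $t$. So it is injective on $C_t$, hence a homeomorphism onto $V^+$.

Let $b_v^0$ be vectors with Gram matrix $-B$, and put $\xi_v=a_v+b_v^0$. The $\xi_v$ attached to a simplex span a totally isotropic subspace. Thus $\{\sum x_v\xi_v:x\in C_t\}$ is the graph of a piecewise linear map $V^+\to V^-\oplus\RR^{0,r}$ which is isometric on each piece. Such a map is $1$-Lipschitz, so $Q(\xi_v-\xi_w)\geq0$. Since $\xi_v$ and $\xi_w$ are null, $\sca{u_v}{u_w}=\delta^{-1}\sca{\xi_v}{\xi_w}\leq0$.
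\end{proof}

For $x=\sum x_vv$ in the cone over $L$, write $u(x)=\sum x_vu_v$, and define $b(x)$ in the same way. If $x,x'$ lie over the same closed star, Proposition~\ref{pro:ortho} gives
\begin{equation}\label{eq:u}
Q(u(x))=|x|^2,\qquad\sca{u(x)}{u(x')}\leq x\cdot x'.
\end{equation}

\section{The closed manifold}\label{s:closed}

\subsection{Hyperbolic pieces}
Charney and Davis \cite[\S6]{CD} constructed a compact connected hyperbolic $p$-manifold with corners whose faces are totally geodesic, meet orthogonally, and are indexed by the faces of the $p$-cube. Double it successively along $p$ facets which share a vertex.

The result is a compact connected hyperbolic manifold $Y$ with right-angled corners. Its boundary is the union of $p$ totally geodesic facets $A_1,\dots,A_p$, which may be disconnected. It has at least two \emph{vertices}, that is, points of $A_1\cap\dots\cap A_p$. Its universal cover is a convex right-angled polyhedron in $\HH^p$. Let $Y^*$ be $Y$ minus its vertices.

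For $x\in Y^*$, let $J(x)=\{j:x\in A_j\}$. For a top simplex $\sigma$ of $L$, let $\beta(x,\sigma)$ be the face of $\sigma$ spanned by the vertices whose colors are not in $J(x)$. It is nonempty. Take one copy of $Y^*$ for each $\sigma$, and identify $(x,\sigma)$ with $(x,\sigma')$ when $\beta(x,\sigma)=\beta(x,\sigma')$. Call the resulting space $M^*$.

Near $x$, develop $Y$ in $\RR^{p,1}$. Let $n_j$, for $j\in J(x)$, be the inward unit normals of the facets through $x$, and let $W$ be their orthogonal complement. Points of $Y$ near $x$ are written $z+\sum t_jn_j$, with $z\in W$ and $t_j\geq0$. In the copy $\sigma$, attach the coefficient $t_j$ to the vertex of $\sigma$ of color $j$. Then a neighborhood of $(x,\sigma)$ in $M^*$ is described by pairs
$$(z,t),\qquad t\in\op{Cone}(\op{link}_L\beta),\quad z\in W,\quad Q(z)=-1-|t|^2,$$
where $\beta=\beta(x,\sigma)$. So $M^*$ is a $p$-manifold. In the same way, the part of $M^*$ near a vertex of $Y$ is parametrized by the small nonzero vectors $t$ in the cone over $L$.

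\subsection{The flat bundle}
For a simplex $\beta$ of $L$, let $\beta^\perp\subset E'$ be the orthogonal complement of the $u_v$, $v\in\beta$. Over the copy $\sigma$ of $Y^*$, consider the flat bundle
$$(\RR x\oplus T_xY)\oplus\sigma^\perp .$$
The first summand is the flat $\RR^{p,1}$-bundle of the hyperbolic structure, and the second is constant. The signature is $(p,q+r+2)$.

Near $(x,\sigma)$, identify this bundle with the fixed space $W\oplus\beta^\perp$ as follows. Use the identity on $W$ and the inclusion $\sigma^\perp\subset\beta^\perp$, and send $n_j$ to $u_v$, where $v$ is the vertex of $\sigma$ of color $j$. This is an isometry by Proposition~\ref{pro:ortho}.

These charts are compatible. Indeed, a nearby point corresponds to a simplex $\beta'\supset\beta$. The change of chart sends the $n_j$ with colors in $\beta'\setminus\beta$ to the corresponding $u_v$, and includes $\beta'^\perp$ in $\beta^\perp$. This description does not involve the choice of $\sigma\supset\beta'$.

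We obtain a flat bundle $\cE_\delta$ over $M^*$. The position vector $x$ defines a section $s$, which in the above chart is $s(z,t)=z+u(t)$. By \eqref{eq:u},
\begin{equation}\label{eq:local}
-\sca{s(z,t)}{s(z',t')}\geq-\sca z{z'}-t\cdot t'\geq\sqrt{1+|t|^2}\sqrt{1+|t'|^2}-t\cdot t'\geq1 .
\end{equation}
Equality holds throughout only if $(z,t)=(z',t')$.

Near a vertex of $Y$, the space $W$ is spanned by one vector $\omega$ with $Q(\omega)=-1$. There $\cE_\delta$ is the pull-back of $\RR\omega\oplus E'$ from $\Sigma$, and
\begin{equation}\label{eq:end}
s(t)=\sqrt{1+|t|^2}\,\omega+u(t).
\end{equation}

\subsection{Filling the ends}
We identify $\Sigma\times[1,\infty)$ with the part $\mu=\sum x_v\geq1$ of the cone over $L$.

\begin{lemma}
There are $T>1$ and a locally Lipschitz, uniformly spacelike section $G$ of $E'$ over $\wh N$ such that $G(x)=\sqrt\delta\,u(x)$ for $\mu\geq T$.
\end{lemma}

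\begin{proof}
Given $\theta>0$, choose $T$ and a smooth function $\chi$ with values in $[0,1]$, such that $\chi(\mu)=0$ for $\mu\leq2$, $\chi(\mu)=1$ for $\mu\geq T$, and $|\mu\chi'(\mu)|\leq\theta$. Put $G=a$ on $N$, and $G=a+\chi(\mu)b$ on the end.

Write $\Delta$ for the difference of values at two nearby points of the end, and $|\cdot|$ for the Euclidean norm on $\RR^{0,r}$. By \eqref{eq:u} we have $Q(\Delta a)-|\Delta b|^2\geq\delta|\Delta x|^2$. Moreover $|\Delta b|\leq C|\Delta x|$ and $|\Delta(\chi b)|\leq|\Delta b|+C\theta|\Delta x|$, with $C$ independent of $\theta$. So $Q(\Delta G)\geq\frac\delta2|\Delta x|^2$ when $\theta$ is small.
\end{proof}

For small $\epsilon>0$, define on the compact part $\{\mu\leq T+1\}$ of $\wh N$ a section of $\RR\omega\oplus E'$ by
$$s=\sqrt{1+\epsilon^2Q(G)}\;\omega+\epsilon G .$$
Then $Q(s)=-1$. The function $Q(G)$ is Lipschitz, so for nearby points
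\begin{equation}\label{eq:plug}
-2-2\sca{s(z)}{s(z')}=Q(s(z)-s(z'))\geq(c\epsilon^2-C\epsilon^4)\,d(z,z')^2 .
\end{equation}
We fix $\epsilon$ so that this coefficient is positive. For $\mu\geq T$, the section coincides with \eqref{eq:end} under the substitution $t=\epsilon\sqrt\delta\,x$.

For each vertex of $Y$, remove from $M^*$ the region $\sum t_v<\epsilon\sqrt\delta\,T$, and glue in a copy of $N_T=\{\mu\leq T\}\subset\wh N$ by this substitution. We call these copies the \emph{plugs}. The result is a closed connected $p$-manifold $M$, whose topology does not depend on the choices of $\delta$, $T$ and $\epsilon$. The bundle $\cE_\delta$ and the section $s$ extend over $M$.

Put $\Gamma=\pi_1(M)$ and $q'=q+r+1$, and take the base point in a plug. The holonomy $\rho_\delta:\Gamma\to\OO(p,q'+1)$ of $\cE_\delta$ depends continuously on $\delta$.

\begin{prop}\label{pro:M}
The manifold $M$ is aspherical. The representation $\rho_\delta$ is faithful, and $\Gamma$ acts through it properly and cocompactly on a spacelike graph. The fundamental group of each plug is a retract of $\Gamma$ isomorphic to $\Gamma_1$. On the plug containing the base point, $\rho_\delta$ is the standard inclusion of $\Gamma_1$.
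\end{prop}

\begin{proof}
By \eqref{eq:local} and \eqref{eq:plug}, Proposition~\ref{pro:graph} applies. This proves the first two assertions.

Outside the plugs, send $(x,\sigma)$ to the point of $\sigma\subset\Sigma$ whose barycentric coordinates are proportional to the numbers $\sinh d(x,A_j)$. On each plug, use the projection $N_T\to N$. These maps agree along the boundaries of the plugs, and define a retraction of $M$ onto the copy of $N$ in any given plug. So $\pi_1(N)$ injects in $\Gamma$ as a retract.

On this subgroup, the holonomy is the surjection $\pi_1(N)\to\Gamma_1$ followed by the standard inclusion. Since $\rho_\delta$ is faithful, this surjection is an isomorphism.
\end{proof}

\subsection{Hyperbolicity}
The following argument is of the same kind as in \cite{Bel}.

\begin{prop}\label{pro:hyp}
The group $\Gamma$ is Gromov hyperbolic.
\end{prop}

\begin{proof}
In $\wt M$, replace each lift of a plug by the cone over its boundary. Use the hyperbolic metric of the corners which were removed from $M^*$. We get a simply connected piecewise hyperbolic complex $Z$. The group $\Gamma$ acts on $Z$ with finitely many orbits of cells, and freely away from the cone points. The stabilizers of the cone points are isomorphic to $\Gamma_1$.

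The link of a cone point is a covering of $L$ with its all-right spherical metric. The link of any other point is the join of a round sphere and of the all-right link of a simplex of $L$. Since $L$ is flag, all links are $\op{CAT}(1)$ by Gromov's lemma. Hence $Z$ is $\op{CAT}(-1)$ \cite[Chapter II.5]{BH}.

Let $\mathcal G$ be the $1$-skeleton of an invariant geodesic triangulation of $Z$ having the cone points among its vertices. It is quasi-isometric to $Z$, hence hyperbolic. We check that it is \emph{fine}: each edge lies in finitely many circuits of any given length $n$.

Suppose that such a circuit passes through a cone point $v$. Remove its two edges at $v$. The remaining path stays outside a ball of fixed radius around $v$, and projection onto this ball is $1$-Lipschitz. So the two edges are at distance at most $Cn$ in the link of $v$. This link is locally finite, so one edge leaves finitely many possibilities for the other. All other vertices of $\mathcal G$ have finite valence, and fineness follows.

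By Bowditch's definition \cite{Bow}, $\Gamma$ is hyperbolic relative to the stabilizers of the cone points. These are hyperbolic groups, so $\Gamma$ is hyperbolic \cite[Corollary 2.41]{Osi}.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{thm:main}}
Items (1) and (2) follow from Propositions~\ref{pro:M} and~\ref{pro:hyp} and from Theorem~\ref{thm:cited}(1). For item (3) we compute a cross-ratio.

Fix a top simplex $\sigma$ of $L$, with vertices $v_1,\dots,v_p$ labelled by color. Fix two distinct vertices $y,y'$ of the polyhedron $\wt Y\subset\HH^p$, and let $n_j$ and $n_j'$ be the inward unit normals of color $j$ at $y$ and $y'$. In a right-angled convex polyhedron, the normals of distinct facets have nonpositive product. So the numbers
$$m_{ij}=\sca{n_i}{n_j'}-\begin{cases}1&\text{if }i=j,\\0&\text{otherwise}\end{cases}$$
are nonpositive. They are not all zero, because $y\neq y'$.

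Trivialize $E$ over $\sigma$. Let $\gamma\in\Gamma_1$ be nontrivial, and let $\eta_\pm\in\Lambda_0$ be its attracting and repelling eigenvectors. Put
$$c_j^\pm=\sca{\eta_\pm}{u_{v_j}}=\delta^{-1/2}\sca{\eta_\pm}{a_{v_j}} .$$
These numbers are negative, since $a$ takes values in $\Omega$. We have $\eta_\pm=\sum_jc_j^\pm u_{v_j}+\zeta_\pm$ with $\zeta_\pm\in\sigma^\perp$. As $\eta_\pm$ is null, $Q(\zeta_\pm)=-\sum_j(c_j^\pm)^2$.

The plugs at $y$ and $y'$, joined through the copy $\sigma$ of $Y$, provide two copies of $\gamma$ in $\Gamma$. In the fiber $\RR^{p,1}\oplus\sigma^\perp$, their attracting and repelling eigenvectors under $\rho_\delta$ are
$$\xi_\pm=\sum_jc_j^\pm n_j+\zeta_\pm,\qquad\xi'_\pm=\sum_jc_j^\pm n'_j+\zeta_\pm .$$
Hence $\sca{\xi_\pm}{\xi_\pm'}=\sum m_{ij}c_i^\pm c_j^\pm=-\kappa_\pm/\delta$, where $\kappa_\pm>0$ does not depend on $\delta$. Therefore
$$\frac{\sca{\xi_+}{\xi'_+}\sca{\xi_-}{\xi'_-}}{\sca{\xi_+}{\xi_-}\sca{\xi'_+}{\xi'_-}}=\frac{\kappa_+\kappa_-}{\delta^2\sca{\eta_+}{\eta_-}^2}.$$
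The left side depends only on the conjugacy class of $\rho_\delta$ in $\PO(p,q'+1)$. The right side is strictly monotone in $\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:BK}}
For a real vector bundle $F$, let $\bar p_j(F)$ be the component of degree $4j$ of the inverse of its total rational Pontryagin class.

\begin{lemma}\label{lem:pont}
Let $\Gamma$ be a torsion-free hyperbolic group of cohomological dimension $p$, and let $\rho$ be an $\HH^{p,q}$-convex cocompact representation of $\Gamma$. Let $F_\rho$ be a maximal positive subbundle of the associated flat bundle. The class $\bar p_j(F_\rho)\in H^{4j}(\Gamma;\mathbb Q)$ depends neither on $\rho$ nor on $q$, and it vanishes if $q<2j$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:SST}, $\Gamma$ is the fundamental group of a closed aspherical smooth manifold $M_\rho$, the quotient of a spacelike submanifold. The flat bundle splits as $TM_\rho\oplus\RR\oplus\mathcal N$, where $\mathcal N$ is the normal bundle, of rank $q$. In particular $F_\rho\cong TM_\rho$.

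A flat bundle has trivial rational Pontryagin classes, so $\bar p_j(TM_\rho)=p_j(\mathcal N)$. This class vanishes if $q<2j$.

Finally, hyperbolic groups satisfy the Novikov conjecture \cite{CM}. Hence every homotopy equivalence $M_\rho\to M_{\rho'}$ preserves the rational Pontryagin classes.
\end{proof}

Let $j=\lfloor(p-1)/4\rfloor\geq1$ and $n=2j$. Let $\Gamma_0$ be a torsion-free uniform lattice in $\op{PU}(n,1)$. We let it act on
$$V=\mathfrak{su}(n,1)\oplus\RR^{p-2n,0},$$
by the adjoint action on the first summand, equipped with the trace form, and trivially on the second. The signature is $(p,n^2)$. For $n=2$, the adjoint action is an example of Monclair (see \cite{Li}).

The adjoint representation of $\op{PU}(n,1)$ is proximal, so $\Gamma_0$ is projective Anosov. Let $H$ be the Hermitian form on $\mathbb C^{n,1}$. The limit set consists of the endomorphisms $e_v=iH(\cdot,v)v$ with $v$ isotropic, and $\op{tr}(e_ve_w)=-|H(v,w)|^2$. So the limit set is negative, and $\Gamma_0$ is convex cocompact. Moreover $\vcd(\Gamma_0)=4j<p$.

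Let $\Gamma_1\subset\Gamma$ and $\rho_\delta$ be given by Theorem~\ref{thm:main}. Item (1) of Theorem~\ref{thm:BK} follows from Theorem~\ref{thm:cited}(2).

Let $\Gamma'\subset\Gamma$ have finite index, and let $X$ be the closed complex hyperbolic manifold with fundamental group $\Gamma'\cap\Gamma_1$. Over $X$, the bundle $F_{\rho_\delta}$ is the sum of $TX$ and a trivial bundle. By Hirzebruch proportionality, the total Pontryagin class of $X$ is $(1+x^2)^{n+1}$, where $x$ is a nonzero multiple of the K\"ahler class. Hence
$$\bar p_j(TX)=(-1)^j\binom{n+j}{j}x^{n}\neq0 .$$
So $\bar p_j(F_{\rho_\delta})$ is nonzero on $\Gamma'$. By Lemma~\ref{lem:pont}, $\Gamma'$ has no $\HH^{p,q'}$-convex cocompact representation with $q'<2j$.\qed

\begin{thebibliography}{BCLS15}

\bibitem[Bar15]{Bar} T. Barbot, \emph{Deformations of Fuchsian AdS representations are quasi-Fuchsian}, J. Differential Geom. 101 (2015), 1--46.

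\bibitem[BM12]{BM} T. Barbot and Q. M\'erigot, \emph{Anosov AdS representations are quasi-Fuchsian}, Groups Geom. Dyn. 6 (2012), 441--483.

\bibitem[Bel07]{Bel} I. Belegradek, \emph{Aspherical manifolds with relatively hyperbolic fundamental groups}, Geom. Dedicata 129 (2007).

\bibitem[BK25]{BK} J. Beyrer and F. Kassel, \emph{$\HH^{p,q}$-convex cocompactness and higher higher Teichm\"uller spaces}, Geom. Funct. Anal. 35 (2025), 1223--1312. Section numbers refer to arXiv:2305.15031.

\bibitem[Bow12]{Bow} B. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012).

\bibitem[BCLS15]{BCLS} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015).

\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CD95]{CD} R. Charney and M. Davis, \emph{Strict hyperbolization}, Topology 34 (1995), 329--350.

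\bibitem[CM90]{CM} A. Connes and H. Moscovici, \emph{Cyclic cohomology, the Novikov conjecture and hyperbolic groups}, Topology 29 (1990), 345--388.

\bibitem[DGK18]{DGK1} J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Convex cocompactness in pseudo-Riemannian hyperbolic spaces}, Geom. Dedicata 192 (2018).

\bibitem[DGK24]{DGK2} J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Convex cocompact actions in real projective geometry}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem[Dav83]{Dav} M. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983), 293--324.

\bibitem[DJW01]{DJW} M. Davis, T. Januszkiewicz and S. Weinberger, \emph{Relative hyperbolization and aspherical bordisms}, J. Differential Geom. 58 (2001).

\bibitem[DP85]{DCP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties II}, Adv. Stud. Pure Math. 6 (1985).

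\bibitem[GK17]{GK} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017).

\bibitem[IKN17]{IKN} I. Izmestiev, S. Klee and I. Novik, \emph{Simplicial moves on balanced complexes}, Adv. Math. 320 (2017).

\bibitem[Kra04]{Kra} S. Krat, \emph{Approximation problems in length geometry}, Ph.D. thesis, Pennsylvania State University, 2004.

\bibitem[LR24]{LR} J.-F. Lafont and L. Ruffoni, \emph{Special cubulation of strict hyperbolization}, Invent. Math. 236 (2024).

\bibitem[LM19]{LM} G.-S. Lee and L. Marquis, \emph{Anti-de Sitter strictly GHC-regular groups which are not lattices}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[Li26]{Li} K. Li, \emph{A topological obstruction for Anosov representations into $\PO(p,q)$}, arXiv:2610.20197.

\bibitem[MST23]{MST} D. Monclair, J.-M. Schlenker and N. Tholozan, \emph{Gromov--Thurston manifolds and anti-de Sitter geometry}, preprint, 2023.

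\bibitem[Mun66]{Mun} J. Munkres, \emph{Elementary differential topology}, Ann. of Math. Studies 54, 1966.

\bibitem[Osi06]{Osi} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

\bibitem[PY16]{PY} A. Petrunin and A. Yashinski, \emph{Piecewise distance preserving maps}, St. Petersburg Math. J. 27 (2016).

\bibitem[SST23]{SST} A. Seppi, G. Smith and J. Toulisse, \emph{On complete maximal submanifolds in pseudo-hyperbolic space}, preprint, 2023.

\bibitem[Wie18]{Wie} A. Wienhard, \emph{An invitation to higher Teichm\"uller theory}, Proceedings of the ICM, 2018.

\bibitem[Zal58]{Zal} V. A. Zalgaller, \emph{Isometric imbedding of polyhedra}, Dokl. Akad. Nauk SSSR 123 (1958), 599--601.

\end{thebibliography}

\end{document}
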